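\documentclass[a4paper]{amsart}

\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\xrr}{xrr}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ca}{$C^*$-algebra}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}

\title[Real rank estimates for extensions]{A short proof of the real rank estimates for extensions of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L80, 46L85.}
\keywords{$C^*$-algebras, real rank, extensions}

\begin{document}

\begin{abstract}
We give a short proof of Thiel's bounds for the real rank of a \ca{} $E$ in terms of a closed ideal $A$ and the quotient $E/A$, and of the computations that he derived from them.
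The proof needs no structure theory of multiplier algebras and no reduction to the separable case.
It yields the sharper bound $\rr(E)\leq\max\{\rr(A)+1,\rr(E/A)\}$, and it determines $\rr(E)$ whenever $A$ is stable or has real rank zero.
\end{abstract}

\maketitle

\section{Introduction}

If a locally compact Hausdorff space is split into an open set and its complement, then its local covering dimension is the larger of the dimensions of the two pieces.
The real rank of Brown and Pedersen \cite{BP91} carries this notion of dimension over to \ca{s}, and one may ask how much of the formula survives for an extension
\[
0\to A\to E\to B\to 0.
\]
Elhage Hassan \cite[Th\'eor\`eme~1.4]{Elh95} showed that $\rr(E)\geq\max\{\rr(A),\rr(B)\}$.
Equality holds if $E$ is CCR (\cite[Theorem~3.6]{Bro16}), but in general there is a $K$-theoretic obstruction, even when $A$ and $B$ have real rank zero.

Upper bounds were obtained by Thiel \cite[Theorems~A and~B]{Thi23}.
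He proved that $\rr(E)\leq\rr(A)+\rr(B)+1$, introduced the \emph{extension real rank} $\xrr(A)$, and proved that $\rr(E)\leq\max\{\xrr(A),\rr(B)\}$.
We obtain all of these estimates in one chain.

\begin{thmIntro}[\ref{thm:bounds}, \ref{thm:xrr}]
\label{thmA}
Every extension $0\to A\to E\to B\to 0$ of \ca{s} satisfies
\begin{align*}
\max\{\rr(A),\rr(B)\}\leq\rr(E)
&\leq\max\{\xrr(A),\rr(B)\}\\
&\leq\max\{\rr(A)+1,\rr(B)\}
\leq\rr(A)+\rr(B)+1.
\end{align*}
\end{thmIntro}

To our knowledge, the third inequality is new.
It shows that $\rr(E)$ exceeds $\max\{\rr(A),\rr(B)\}$ by at most one, which was left open in \cite{Thi23}.

The main application in \cite{Thi23} is the computation of $\rr(E)$ for four classes of ideals:
\begin{enumerate}
\item those of real rank zero and stable rank one with trivial $K_1$-group;
\item the simple, purely infinite ones;
\item the simple, $\mathcal{Z}$-stable ones of real rank zero;
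\item the separable, stable ones that have the Corona Factorization Property and an approximate unit of projections.
\end{enumerate}
The algebras in the first three classes have real rank zero (for the second class, see \cite{Zha90}), and those in the fourth are stable.
These two properties turn out to be all that is needed.

\begin{thmIntro}[\ref{thm:compute}, \ref{prp:xrr0}]
\label{thmB}
Let $0\to A\to E\to B\to 0$ be an extension of \ca{s} in which $A$ is stable or has real rank zero.
Then $\xrr(A)\leq 1$, and
\[
\rr(E)=\max\{\rr(A),\rr(B)\},
\]
unless $\rr(A)=\rr(B)=0$ and the boundary map $K_0(B)\to K_1(A)$ is nonzero, in which case $\rr(E)=1$.
If $\rr(A)=0$ and $K_1(A)=0$, then $\xrr(A)=0$.
\end{thmIntro}

This also answers Questions~5.12 and~5.15 of \cite{Thi23} affirmatively.

\medskip

Our starting point is the substitution $x\mapsto x-e^*xe$ from Thiel's proof of the additive bound, and Lemma~\ref{lma:ideal} with Remark~\ref{rmk:additive} is his argument in condensed form.
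We observe that the same substitution gives the lower bound and the inequality $\xrr(A)\leq\rr(M(A))$.
In \cite{Thi23}, the former is quoted and the latter takes a long computation with quasicentral approximate units.

The main saving comes from Lemma~\ref{lma:key}.
In \cite{Thi23}, the first three classes are handled by passing to clubs of separable subalgebras and invoking theorems of Lin \cite{Lin93} and Zhang \cite{Zha92} on multiplier and corona algebras, together with R{\o}rdam's theorem on the stable rank of $\mathcal{Z}$-stable algebras \cite{Ror04}.
The fourth class rests on Brown's work \cite[Theorem~3.12, Corollary~3.15]{Bro16}.
All of this is replaced here by one identity and the implicit function theorem.
The proof of Theorem~\ref{thmA} quotes no result about real rank.
Theorem~\ref{thmB} uses, as does \cite{Thi23}, the classical criterion for an extension to have real rank zero (Proposition~\ref{prp:LR}).

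\subsection*{Conventions}

Ideals are closed and two-sided, while left ideals need not be closed.
For tuples $z$ and $a$ in a unital \ca{} $E$, we write $z\cdot a:=\sum_j z_ja_j$, and $L(a):=\sum_j Ea_j$ for the left ideal generated by $a$.
We call $a$ \emph{unimodular} if $L(a)=E$.
For self-adjoint $a$ this means that $a\cdot a$ is invertible, which can be tested in any \ca{} that contains the entries of $a$ and has the same unit.

By definition, $\rr(E)\leq n$ if and only if the unimodular tuples are dense in $E_\sa^{n+1}$.
A nonunital \ca{} has the real rank of its unitization.
Adjoining a unit never changes the real rank, so in an extension we may take $E$ to be unital.
The subalgebra $A+\CC1$ of $E$ then has real rank $\rr(A)$.

\section{Bounds for the real rank of an extension}
\label{sec:bounds}

In this section, we prove the two main estimates of \cite{Thi23}; see Remark~\ref{rmk:additive} and Theorem~\ref{thm:bounds}.

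Throughout, $A$ is an ideal in a unital \ca{} $E$, with quotient map $\pi\colon E\to B$.
A tuple $a$ in $E$ is \emph{unimodular modulo $A$} if $\pi(a)$ is unimodular, that is, if $L(a)$ meets $1+A$.
If $\rr(B)\leq n$, then such tuples are dense in $E_\sa^{n+1}$, because small self-adjoint elements of $B$ have small self-adjoint lifts.

For $e\in 1+A$, the formula
\[
P_e(x):=x-e^*xe
\]
defines a real-linear map $E_\sa\to A_\sa$ of norm at most $1+\|e\|^2$.
We apply it to tuples entrywise.

\begin{lma}
\label{lma:ideal}
Let $e\in 1+A$, let $n>\rr(A)$, and let $x\in E_\sa^n$.
Then there are arbitrarily small $d\in A_\sa^n$ such that $(e,x+d)$ is unimodular.
\end{lma}
\begin{proof}
There are arbitrarily small $y\in(A+\CC1)_\sa^n$ for which $P_e(x)+y$ is unimodular.
Set $d:=P_e(y)$.
Then $x+d$ differs from $P_e(x)+y$ by $e^*(x-y)e$, whose entries lie in $Ee$.
\end{proof}

\begin{rmk}
\label{rmk:additive}
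This already proves $\rr(E)\leq\rr(A)+\rr(B)+1$.
Given $x\in E_\sa^{\rr(A)+1}$ and $y\in E_\sa^{\rr(B)+1}$, perturb $y$ so that $L(y)$ contains some $e\in 1+A$, and then perturb $x$ by Lemma~\ref{lma:ideal}.
The resulting tuple $(x,y)$ is unimodular.
\end{rmk}

\begin{dfn}[{compare \cite[Definition~3.1]{Thi23}}]
The pair $(E,A)$ has \emph{property $(\Lambda_n)$} if for every $a\in E_\sa^{n+1}$ that is unimodular modulo $A$, there are arbitrarily small $d\in A_\sa^{n+1}$ such that $a+d$ is unimodular.

The \emph{extension real rank} $\xrr(A)$ is the least $n\geq 0$ such that $(M(A),A)$ has $(\Lambda_m)$ for every $m\geq n$, and it is $\infty$ if no such $n$ exists.
\end{dfn}

\begin{prp}
\label{prp:char}
We have $\rr(E)\leq n$ if and only if $\rr(B)\leq n$ and $(E,A)$ has $(\Lambda_n)$.
Moreover, if $(E,A)$ has $(\Lambda_n)$, then $\rr(A)\leq n$.
\end{prp}
\begin{proof}
The backward implication is immediate from the density statement above.
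For the forward implication, assume that $\rr(E)\leq n$.
Clearly $\rr(B)\leq n$.
Let $a\in E_\sa^{n+1}$ and $z\in E^{n+1}$ satisfy $z\cdot a\in 1+A$.
Choose a small $y\in E_\sa^{n+1}$ such that $b:=a+y$ is unimodular, and set
\[
w:=(1+z\cdot y)^{-1}z,\qquad e:=w\cdot b\in 1+A.
\]
Regarding tuples as columns, we have
\[
a+P_e(y)=b-e^*ye=(1-T)b,\qquad\text{where } T:=(e^*y_jw_k)_{j,k}\in M_{n+1}(E).
\]
As $y\to0$, both $w$ and $e$ remain bounded, so $P_e(y)\to0$ and $T\to0$.
Once $1-T$ is invertible, $L(a+P_e(y))=L(b)=E$.
This verifies $(\Lambda_n)$.

For the last statement, a tuple in $(A+\CC1)_\sa^{n+1}$ becomes unimodular modulo $A$ after adding a small real scalar to one entry.
Then $(\Lambda_n)$ perturbs it to a unimodular tuple, still in $A+\CC1$.
\end{proof}

Taking $E=M(A)$, we recover $\rr(A)\leq\xrr(A)\leq\rr(M(A))$, which is \cite[Proposition~3.11]{Thi23}.

\begin{thm}
\label{thm:bounds}
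We have $\max\{\rr(A),\rr(B)\}\leq\rr(E)\leq\max\{\xrr(A),\rr(B)\}$.
\end{thm}
\begin{proof}
By Proposition~\ref{prp:char}, it suffices to show that $(\Lambda_n)$ passes from $(M(A),A)$ to $(E,A)$.
Let $\sigma\colon E\to M(A)$ be the canonical unital $*$-homomorphism, which is the identity on $A$.
If $a\in E_\sa^{n+1}$ is unimodular modulo $A$, then so is $\sigma(a)$.
Hence there are arbitrarily small $d\in A_\sa^{n+1}$ such that $\sigma(a+d)=\sigma(a)+d$ is unimodular.
The tuple $\pi(a+d)=\pi(a)$ is unimodular too.
Since $(\sigma,\pi)\colon E\to M(A)\oplus B$ is a unital embedding, $a+d$ is unimodular.
\end{proof}

\section{Bounds for the extension real rank}
\label{sec:xrr}

In this section, we show that $\xrr(A)\leq\rr(A)+1$, and that $\xrr(A)\leq1$ for stable~$A$; see Theorem~\ref{thm:xrr}.

In Remark~\ref{rmk:additive}, the entries of $y$ serve only to keep $e$ in the left ideal while $x$ moves.
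The next lemma shows that a single entry can do this, provided that it is allowed to move as well.
We keep the notation of Section~\ref{sec:bounds}.

\begin{lma}
\label{lma:key}
Let $n\geq1$, and let $a=(a_0,\ldots,a_n)\in E_\sa^{n+1}$ be unimodular modulo~$A$.
Then there exists $e\in1+A$ with the following property.
For every $\varepsilon>0$, all sufficiently small $d_1,\ldots,d_n\in E_\sa$ can be completed by some $d_0\in A_\sa$ with $\|d_0\|<\varepsilon$ to a tuple $d$ such that $e\in L(a+d)$.
\end{lma}
\begin{proof}
Set $h:=a\cdot a$, choose $\delta>0$ with $\pi(h)\geq2\delta$, and define
\[
u:=(1-h/\delta)_+,\qquad
g:=(h-\delta)_+,\qquad
z:=\max(h,\delta)^{-1}a,\qquad
v:=a_0+i\sum_{j=1}^n a_j^2.
\]
Then $u\in A$, $gu=0$ and $z\cdot a=1-u$, and $\pi(g)$ is invertible.

The element $\pi(v)$ is left invertible.
Otherwise, in a faithful unital representation of $B$ there would be unit vectors $\xi_k$ with $\pi(v)\xi_k\to0$.
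Taking the imaginary part of $\langle\pi(v)\xi_k,\xi_k\rangle$ gives $\pi(a_j)\xi_k\to0$ for $j\geq1$.
Then also $\pi(a_0)\xi_k\to0$, contradicting $\pi(h)\geq2\delta$.
We can therefore choose $r\in E$ such that
\[
e:=rgv\in1+A.
\]

Given $d_1,\ldots,d_n$, we take $d_0:=tu+ut^*\in A_\sa$, where $t\in E$ is to solve
\begin{equation}
\label{eq:t}
t+i\sum_{j=1}^n a_jd_j+t(z\cdot d)=0.
\end{equation}
After substituting for $d_0$, the left-hand side is a continuous polynomial map $E\times E_\sa^n\to E$ of real Banach spaces in the variables $(t,d_1,\ldots,d_n)$.
It vanishes at the origin.
Its derivative with respect to $t$ at the origin is the identity, since the last term is homogeneous of degree two.
By the implicit function theorem, \eqref{eq:t} has a solution $t$ with $\|t\|<\varepsilon/2$ whenever $d_1,\ldots,d_n$ are small enough.
Then $\|d_0\|<\varepsilon$.

Set $c:=a+d$.
Using \eqref{eq:t} in the last step, we find that $L(c)$ contains
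\begin{align*}
c_0+i\sum_{j=1}^n a_jc_j+t(z\cdot c)
&=v+(tu+ut^*)+i\sum_{j=1}^n a_jd_j+t(1-u)+t(z\cdot d)\\
&=v+ut^*.
\end{align*}
Multiplying on the left by $rg$ and using $gu=0$, we get $e\in L(c)$.
\end{proof}

For stable algebras, one entry suffices in Lemma~\ref{lma:ideal}.
The proof uses the familiar device of shifting a perturbation far out, as in \cite{Rie83}, \cite{BE91} and \cite[Theorem~3.12]{Bro16}.

\begin{lma}
\label{lma:stable}
Let $A$ be stable, let $e\in1+A$, and let $x\in M(A)_\sa$.
Then there are arbitrarily small $d\in A_\sa$ such that $(e,x+d)$ is unimodular in $M(A)$.
\end{lma}
\begin{proof}
Set $f:=1-e\in A$, and let $\gamma>0$.
Identify $A$ with $A\otimes\KK(\ell^2)$, and let $S$ be the unilateral shift.
Then $(1\otimes S^k)^*b\to0$ for every $b\in A$.
Thus there is an isometry $s\in M(A)$ with $\|s^*xf\|<\gamma/2$ and $\|s^*f^*\|<1/2$.
The element $d:=\gamma(sf+f^*s^*)\in A_\sa$ has norm at most $2\gamma\|f\|$, and
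\[
s^*(x+d)+(\gamma-s^*x)e=\gamma+s^*xf+\gamma s^*f^*s^*
\]
is invertible.
\end{proof}

\begin{thm}
\label{thm:xrr}
Every \ca{} $A$ satisfies $\xrr(A)\leq\rr(A)+1$.
If $A$ is stable, then $\xrr(A)\leq1$.
\end{thm}
\begin{proof}
Let $n>\rr(A)$, or let $A$ be stable and $n\geq1$.
Given $a\in M(A)_\sa^{n+1}$ that is unimodular modulo $A$, choose $e$ by Lemma~\ref{lma:key}.
Lemma~\ref{lma:ideal}, respectively Lemma~\ref{lma:stable}, provides arbitrarily small $d_1,\ldots,d_n\in A_\sa$ such that $(e,a_1+d_1,\ldots,a_n+d_n)$ is unimodular.
By the choice of $e$, there is a small $d_0\in A_\sa$ with $e\in L(a+d)$.
Then $a+d$ is unimodular, so $(M(A),A)$ has $(\Lambda_n)$.
\end{proof}

Together with Theorem~\ref{thm:bounds}, this proves Theorem~\ref{thmA}.

\section{Ideals that are stable or have real rank zero}

In this section, we deduce Theorem~\ref{thmB}.
The estimates above leave only the case $\rr(A)=\rr(B)=0$ undecided.
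It is settled by the following criterion, which goes back to Brown--Pedersen \cite{BP91} and Zhang \cite{Zha92}.

\begin{prp}[{\cite[Proposition~4]{LR95}}]
\label{prp:LR}
In an extension $0\to A\to E\to B\to0$ with $\rr(A)=\rr(B)=0$, the algebra $E$ has real rank zero exactly when the boundary map $K_0(B)\to K_1(A)$ is zero.
\end{prp}

\begin{thm}
\label{thm:compute}
Let $0\to A\to E\to B\to0$ be an extension with $\xrr(A)\leq1$.
This holds in particular if $A$ is stable or has real rank zero.
Then
\[
\rr(E)=\begin{cases}
1,&\text{if $\rr(A)=\rr(B)=0$ and $K_0(B)\to K_1(A)$ is nonzero;}\\
\max\{\rr(A),\rr(B)\},&\text{otherwise.}
\end{cases}
\]
\end{thm}
\begin{proof}
The second sentence follows from Theorem~\ref{thm:xrr}.
Set $m:=\max\{\rr(A),\rr(B)\}$.
Theorem~\ref{thm:bounds} gives $m\leq\rr(E)\leq\max\{1,m\}$.
This determines $\rr(E)$ if $m\geq1$, and Proposition~\ref{prp:LR} does so if $m=0$.
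\end{proof}

The rescaling in the next proof is also used in \cite[Lemma~3.1]{Bel26}.

\begin{prp}
\label{prp:xrr0}
If $\rr(A)=0$ and $K_1(A)=0$, then $\xrr(A)=0$.
\end{prp}
\begin{proof}
By Theorem~\ref{thm:xrr}, only $(\Lambda_0)$ remains to be checked.
Let $a\in M(A)_\sa$, and let $\delta>0$ be such that $|a|\geq\delta$ modulo $A$.
Set $w:=\max(|a|,\delta)^{1/2}$ and $b:=w^{-1}aw^{-1}$.
Then $b^2\in1+A$, so $F:=A+\CC1+\CC b$ is a \ca{} with $F/A$ finite-dimensional.
Proposition~\ref{prp:LR} gives $\rr(F)=0$.
By Proposition~\ref{prp:char}, there are arbitrarily small $d\in A_\sa$ such that $b+d$ is invertible.
Then $wdw\in A_\sa$ is small, and $a+wdw=w(b+d)w$ is invertible.
\end{proof}

\begin{rmk}
Neither bound in Theorem~\ref{thm:xrr} can be lowered in general.
The stabilized Calkin algebra has real rank zero and extension real rank one; see \cite[Example~5.13]{Thi23}.
We do not know whether $\xrr(A)>\rr(A)$ can occur when $\rr(A)\geq1$.
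\end{rmk}

\end{document}
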